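\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\Hm}{H_{\max}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{The sharp energy threshold for the area-preserving\\ Willmore flow of small discs on a domain's boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the area-preserving Willmore flow of immersed discs of small area $2\pi\lambda^2$ that meet the boundary $S$ of a bounded domain at a right angle. Metsch proved long-time existence for initial surfaces that are $C^{4,\gamma}$-close to a half-sphere. We replace this hypothesis by an energy bound and show that the optimal bound is $4\pi-\sqrt2\,\pi\lambda\max_SH^S+o(\lambda)$. Below this level every flow line exists for all times and becomes half-spherical. In every bounded domain some flow lines starting at this level never do. For analytic $S$ we also prove convergence, with no nondegeneracy assumption on $H^S$.
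\end{abstract}
\textbf{MSC2020 Subject Classification}: Primary: 53E40, Secondary: 35B44, 35K35, 49Q10

\section{Introduction}
Let $\Omega\subset\R^3$ be a bounded domain and $S:=\partial\Omega$. We write $N^S$ for the interior normal of $S$, and $h^S$, $H^S$ for its second fundamental form and mean curvature, which are positive for a ball. Since $\Omega$ is bounded, $\Hm:=\max_SH^S>0$. Let $\Sigma:=\mathbb S^2_+$ be the closed upper half-sphere. We denote by $\mathcal M(S)$ the class of immersions $\phi:\Sigma\to\R^3$ with $\phi(\partial\Sigma)\subset S$ and $\partial_\eta\phi=N^S\circ\phi$, where $\eta$ is the inner conormal. The Willmore energy and its scalar gradient are
\[
\W(\phi):=\frac14\int_\Sigma H^2d\mu\qquad\text{and}\qquad W:=\frac12\big(\Delta H+|h^0|^2H\big).
\]
Steepest descent of $\W$ among surfaces in $\mathcal M(S)$ of fixed area gives the \emph{area-preserving Willmore flow}
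\begin{equation}\label{flow}
\left\{\begin{aligned}
&\langle\dot\phi,\nu\rangle=V:=-W+\alpha H,\qquad \alpha:=\frac{\int WH\,d\mu}{\int H^2d\mu},\\
&\partial_\eta H+h^S(\nu,\nu)H=0\quad\text{on }\partial\Sigma,\\
&\phi(t)\in\mathcal M(S).
\end{aligned}\right.
\end{equation}
Fix $\gamma\in(0,1)$. Let $\mathcal A_\lambda$ be the set of all $C^{4,\gamma}$-immersions of area $2\pi\lambda^2$ that satisfy the last two lines of \eqref{flow}. An element of $\mathcal A_\lambda$ with $V=0$ is called a \emph{critical point}.

Critical points near small half-spheres were found by Alessandroni and Kuwert \cite{AK}. Metsch \cite{M} introduced the class $\mathcal S(\lambda,\theta)$ of surfaces whose scaled $C^{4,\gamma}$-distance from a half-sphere is less than $\theta$ (see Subsection \ref{terminology}). He showed that for some small $\theta_0$ and all small $\lambda$, a flow line starting in $\mathcal S(\lambda,\theta_0)$ exists for all times and subconverges to critical points. Such initial surfaces have energy close to $2\pi$. Our first theorem allows almost twice this energy and assumes nothing about the shape.

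\begin{theorem}[Long-time existence]\label{theorem1}\ \\
Let $\Omega\in C^{17}$, $\epsilon>0$ and $\theta\in(0,1)$. There is $\lambda_0>0$ such that the following holds whenever $\lambda\le\lambda_0$ and $\phi_0\in\mathcal A_\lambda$ satisfies
\begin{equation}\label{threshold}
\W(\phi_0)\le 4\pi-\big(\sqrt2\,\pi\Hm+\epsilon\big)\lambda .
\end{equation}
\begin{enumerate}
\item The solution of \eqref{flow} with initial value $\phi_0$ exists on $[0,\infty)$, is unique up to reparameterizations and has uniformly bounded curvature.
\item Every sequence $t_n\to\infty$ has a subsequence along which $\phi(t_n)$ converges in $C^{4,\gamma}$, after reparameterization, to a critical point.
\item There is a time $T_0$ such that $\phi(t)\in\mathcal S(\lambda,\theta)$ for all $t\ge T_0$. In particular, every critical point satisfying \eqref{threshold} lies in $\mathcal S(\lambda,\theta)$.
\end{enumerate}
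\end{theorem}

The model for this statement is the theorem of Kuwert and Sch\"atzle \cite{KS} that the Willmore flow of a sphere with $\W\le8\pi$ converges to a round sphere. By reflection one might expect the threshold $4\pi$ here. This fails in every bounded domain, and the coefficient of $\lambda$ in \eqref{threshold} cannot be improved.

\begin{theorem}[Optimality]\label{theorem2}\ \\
Let $\Omega\in C^{17}$. There are $C,\lambda_0>0$ such that for each $\lambda\le\lambda_0$ there exists $\phi_0\in\mathcal A_\lambda$ with
\[
\W(\phi_0)\le4\pi-\sqrt2\,\pi\Hm\lambda+C\lambda^2
\]
whose maximal flow line does not meet $\mathcal S(\lambda,\theta)$ for any $\theta\in(0,1)$.
\end{theorem}

Hence the largest energy level below which the conclusions of Theorem \ref{theorem1} hold for all $\phi_0\in\mathcal A_\lambda$ is
\[
4\pi-\sqrt2\,\pi\Hm\lambda+o(\lambda).
\]
The constant has a simple origin. A half-sphere of radius $r$ at $p\in S$ has energy $2\pi-\pi rH^S(p)+O(r^2)$, see \cite{AK}. The cheapest way for a disc to degenerate is to split into two half-spheres of radius $\lambda/\sqrt2$ at a maximum of $H^S$. The surfaces in Theorem \ref{theorem2} are halves of the spheres studied by Mayer and Simonett \cite{MaS} and Blatt \cite{Bl}, and the obstruction is the rotation index of their boundary curve; compare \cite{MBS} for closed surfaces. We do not decide whether these flow lines become singular or approach critical points of a different shape.

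To prove Theorem \ref{theorem1} we blow up at a maximum of the curvature and its first two derivatives. This requires only local Schauder estimates and control of the nonlocal multiplier $\alpha$. The results of \cite{Bry,KS} leave half a catenoid as the only singularity model, as in the closed case \cite{LN}. The main task is to find the energy of a disc with such a neck up to an error $o(\lambda)$, although no rate of convergence to the catenoid is known. We cut the disc along the waist and apply Simon's monotonicity formula to each piece. The error is of order $\rho/r$, where $\rho$ is the size of the neck and $r$ that of the smaller piece. A balancing formula for conformal vector fields then gives $\rho/r=o(\lambda)$.

Several of these tools have been used before. Monotonicity with a free boundary appears in \cite{Vo}, and scaling identities for Lagrange multipliers in \cite{Ru}. Laurain and Rivi\`ere \cite{LR} use conserved fluxes to exclude catenoidal necks of Willmore surfaces. Small area-constrained Willmore spheres in Riemannian manifolds are analysed in \cite{LM}, and minimizing sequences with free boundary and prescribed area in \cite{GWZ}. For the unconstrained flow with free boundary, Dall'Acqua, Rupp, Sch\"atzle and Schlierf \cite{DRSS} prove long-time existence and convergence near local minimizers. Blatt and Schlierf \cite{BS} obtain long-time existence under an energy condition for the unconstrained flow with clamped boundary, also by blow-up and monotonicity.

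By part 3 of Theorem \ref{theorem1}, the asymptotic results of \cite[Theorems 1.2 and 1.3]{M} extend to all initial values satisfying \eqref{threshold}. Thus, for smooth $\Omega$ and small $\lambda$, the barycenter $\xi$ eventually satisfies $|\dot\xi-\frac3{2\lambda}\nabla H^S(\xi)|\le C$, and the flow converges if $H^S$ is a Morse function. For analytic boundaries the latter hypothesis can be dropped.

\begin{theorem}[Convergence]\label{theorem3}\ \\
If $S$ is real analytic, every flow line from Theorem \ref{theorem1} converges in $C^{4,\gamma}$, after reparameterization, to a critical point as $t\to\infty$.
\end{theorem}

The proof adapts the \L ojasiewicz--Simon argument of \cite{CFS,DRSS} to the area constraint.

\section{Preliminaries}
\subsection{Terminology}\label{terminology}
For an immersion $f$ with unit normal $\nu$, we denote the second fundamental form by $h$, its traceless part by $h^0$, the Gauss curvature by $K$, the area by $A$ and a unit tangent of the boundary by $\tau$. Lengths are denoted by $L$. We write $\|\cdot\|$ for the norm of $L^2(\mu)$ and $\|\cdot\|_m$ for that of $W^{m,2}(\mu)$.

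We fix $\gamma'\in(\gamma,1)$ and a smooth function $\chi:\R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Unless stated otherwise, constants depend only on $\Omega$ and these choices, and $\lambda$ is small. Surfaces are considered up to reparameterization, and subsequences are not relabelled.

\paragraph{Almost half-spheres}
Let $P:=\{x_3=0\}$. \emph{Centering at} $p\in S$ means applying a rigid motion after which $p=0$ and $N^S(p)=e_3$. Near $0$, the surface $S$ is then the graph of a function $\psi$ over $P$. The barycenter of a small surface is the point of $S$ nearest to its center of mass. As in \cite{M}, $\mathcal S(\lambda,\theta)$ consists of those $\phi\in\mathcal M(S)$ of area $2\pi\lambda^2$ which, after centering at their barycenter, have the form
\[
\phi(\omega)=x+\psi(x_1,x_2)e_3,\qquad x=\lambda(1+u(\omega))\omega,\qquad\|u\|_{C^{4,\gamma}(\Sigma)}<\theta .
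\]

\paragraph{Normalized discs}
A \emph{$\lambda$-disc} is a surface $f=\lambda^{-1}\phi$ with $\phi\in\mathcal A_\lambda$ and $\W(\phi)\le4\pi$. It has area $2\pi$ and is attached to $S_\lambda:=\lambda^{-1}S$. Let $N$ and $h^\lambda$ be the normal and the second fundamental form of $S_\lambda$, and put $q:=h^\lambda(\nu,\nu)$. We extend $N$ to $\R^3$ with $|N|\le1$ and $|DN|\le C\lambda$. The boundary has geodesic curvature $h^\lambda(\tau,\tau)$, and $\frac14H^2=\frac12|h^0|^2+K$. So the Gauss--Bonnet theorem gives, on $\mathcal M(S_\lambda)$,
\begin{equation}\label{GB}
\W=2\pi+\E-\B,\qquad \E:=\frac12\int_\Sigma|h^0|^2d\mu,\qquad\B:=\int_{\partial\Sigma}h^\lambda(\tau,\tau)\,ds .
\end{equation}
We write $\W(U)$, $\E(U)$, $\B(U)$ and $A(U)$ for the contributions of a subset $U\subset\Sigma$.

If $U\subset\Sigma$ is a subdisc with piecewise $C^1$ boundary and $Z$ is a Lipschitz field along $f$, then
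\begin{equation}\label{div}
\int_U\big(\dv_fZ+H\langle Z,\nu\rangle\big)d\mu=-\int_{\partial U}\langle Z,\partial_\eta f\rangle\,ds .
\end{equation}
The choice $Z=|w|\,N\circ f$ gives, for every $f\in\mathcal M(S_\lambda)$, the trace inequality
\begin{equation}\label{trace}
\int_{\partial\Sigma}|w|\,ds\le\int_\Sigma\big(|\nabla w|+(C\lambda+|H|)|w|\big)d\mu .
\end{equation}

\begin{lemma}[A priori bounds]\label{apriori}
Every $\lambda$-disc $f$ satisfies $L(\partial\Sigma)\le C$, $\W\ge\pi$, $\E\le2\pi+C\lambda$ and $\|h\|\le C$. For every subdisc $U$,
\begin{equation}\label{diam}
\operatorname{diam}f(U)\le L(\partial U)+CA(U)^{1/2}.
\end{equation}
Moreover, for $y\in\R^3$, $r>0$ and measurable $U'\subset U\cap f^{-1}(B_r(y))$,
\begin{equation}\label{mono}
\frac{4A(U')}{r^2}\le\W(U)+\frac2r\int_{U'}|H|\,d\mu-2\int_{\partial U}\frac{\langle f-y,\partial_\eta f\rangle}{\max(|f-y|,r)^2}\,ds .
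\end{equation}
\end{lemma}
\begin{proof}
Taking $w=1$ in \eqref{trace} bounds the length. Hence $|\B|\le C\lambda$, and \eqref{GB} gives the next three bounds.

By \cite[Section 1]{Si} we have $\pi\le C\int_{U\cap f^{-1}(B_r(y))}(r^{-2}+H^2)d\mu$ whenever $y\in f(U)$ and $B_r(y)$ misses $f(\partial U)$. For $r=A(U)^{1/2}$ there are therefore at most $C$ disjoint balls of this kind. As $U$ is connected, $f(U)$ lies within distance $Cr$ of $f(\partial U)$. This proves \eqref{diam}.

Inequality \eqref{mono} is a form of Simon's monotonicity formula. Let $y=0$ and $Z=2f/\max(|f|,r)^2$. The function $\dv_fZ+H\langle Z,\nu\rangle+\frac14H^2$ equals $(\frac12H+2\langle f,\nu\rangle/|f|^2)^2$ where $|f|>r$, and is at least $(\frac2r-\frac12|H|)^2$ almost everywhere else. Now use \eqref{div}.
\end{proof}

\paragraph{Fermi coordinates}
We always center a $\lambda$-disc at a point $p$ such that $\lambda^{-1}p$ has bounded distance from the disc. By \eqref{diam} the disc then lies in a fixed ball. With $\bar x:=(x_1,x_2,\lambda^{-1}\psi(\lambda x_1,\lambda x_2))$ put
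\[
F(x):=\bar x+x_3N(\bar x).
\]
On any fixed ball, $F$ is a diffeomorphism onto its image that maps $P$ into $S_\lambda$, and
\begin{equation}\label{chart}
F(0)=0,\qquad DF(0)=I,\qquad\|F-\mathrm{id}\|_{C^{16}}\le C\lambda,\qquad DFe_3=N\circ F\ \text{ on }P .
\end{equation}
In particular, $f\in\mathcal M(S_\lambda)$ if and only if $F^{-1}\circ f\in\mathcal M(P)$. Let $b:=h^S(p)$, extended by zero in the direction $e_3$. By Taylor's formula, points $x\ne y$ of $S_\lambda$ in a fixed ball satisfy
\begin{equation}\label{taylor}
\frac{2\langle x-y,N(x)\rangle}{|x-y|^2}=-\lambda\,\frac{b(x-y,x-y)}{|x-y|^2}+O(\lambda^2).
\end{equation}

\subsection{The area-preserving Willmore flow}
Consider a variation of $f$ inside $\mathcal M(S_\lambda)$ with normal speed $\varphi$. By \cite{AK}, see also \cite[Subsection 2.2]{M}, we have $\partial_\eta\varphi+q\varphi=0$ on $\partial\Sigma$ and
\begin{equation}\label{firstvar}
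\delta A=-\int_\Sigma H\varphi\,d\mu,\qquad\delta\W=\int_\Sigma W\varphi\,d\mu+\frac12\int_{\partial\Sigma}(\partial_\eta H+qH)\varphi\,ds .
\end{equation}
For a $\lambda$-disc the boundary term vanishes, and \eqref{GB} gives
\begin{equation}\label{EL}
\delta\E-\delta\B+\alpha\,\delta A=-\int_\Sigma V\varphi\,d\mu .
\end{equation}

If $\phi$ solves \eqref{flow}, then $f(t)=\lambda^{-1}\phi(\lambda^4t)$ solves the same problem on $S_\lambda$. By Lemma \ref{shorttime}, each $\lambda$-disc is the initial value of a unique maximal flow line $f(t)$, $0\le t<T$. By \eqref{firstvar} the area is constant and
\begin{equation}\label{dissipation}
\frac d{dt}\W(f(t))=-\|V\|^2 .
\end{equation}
So every $f(t)$ is a $\lambda$-disc.

\subsection{Almost conformal variations}\label{conformal}
We use the conformal Killing fields
\[
X_{\rm dil}(x):=x\qquad\text{and}\qquad X_v(x):=2\langle x,v\rangle x-|x|^2v\quad(|v|=1).
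\]
They are homogeneous of degree $m=1$ and $m=2$ respectively. The symmetric part of $DX$ is $\sigma_XI$, where $\sigma_X=1$ in the first case and $\sigma_X=2\langle x,v\rangle$ in the second.

Let $X$ be one of these fields, $\Phi_s$ its flow and $Y:=F_*X$. For a function $\zeta$ on $\Sigma$, the variation $F\circ\Phi_{s\zeta}\circ F^{-1}\circ f$ has velocity $\zeta\,Y\circ f$. It stays in $\mathcal M(S_\lambda)$ if $\zeta$ vanishes near $\partial\Sigma$. It also does so if $X$ is tangent to $P$ and $\partial_\eta\zeta=0$, because $\Phi_s$ then preserves $P$ and the direction $e_3$ along $P$. In both cases \eqref{EL} applies.

\begin{lemma}\label{variations}
Let $f$ be a $\lambda$-disc and suppose $|f|\le r\le C$ on $U\subset\Sigma$. Then
\begin{align}
|\delta_Y\E(U)|&\le C\lambda r^{m-1}\int_U|h^0|\,(1+|f||h|)\,d\mu,\label{varE}\\
\delta_YA(U)&=\int_U\big(2\sigma_X(f)+O(\lambda r^m)\big)d\mu,\label{varA}\\
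\delta_Y\B(U)&=\lambda\int_{U\cap\partial\Sigma}\big(2b(\tau,DX(f)\tau)-\sigma_X(f)\,b(\tau,\tau)+O(\lambda r^m)\big)ds,\label{varB}
\end{align}
where $X$ is tangent to $P$ in \eqref{varB}. Moreover
\begin{equation}\label{alpha}
|\alpha|\le C(\lambda+\|V\|).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{chart}, the field $Z:=Y-X$ satisfies $|D^jZ(x)|\le C\lambda|x|^{m+1-j}$ for $j\le2$. This gives \eqref{varA}. The form $|h^0|^2d\mu$ is conformally invariant, so only $Z$ contributes to its variation. Under $Z$ the metric varies by $O(|DZ|)$ and $h$ varies by $O(|h||DZ|+|D^2Z|)$. This gives \eqref{varE}. The variation of $h^\lambda(\tau,\tau)ds$ is
\[
\big((D_Yh^\lambda)(\tau,\tau)+2h^\lambda(\tau,DY\tau)-h^\lambda(\tau,\tau)\langle\tau,DY\tau\rangle\big)ds .
\]
Since $h^\lambda(0)=\lambda b$ and $|Dh^\lambda|\le C\lambda^2$, we get \eqref{varB}. Finally, for $X=X_{\rm dil}$ and $\zeta=1$ we have $\delta A=4\pi+O(\lambda)$ and $|\delta\E|+|\delta\B|\le C\lambda$. So \eqref{EL} implies \eqref{alpha}.
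\end{proof}

\section{Regularity and blow-up}
For a $\lambda$-disc $f$ put
\[
Q[f]:=\max_\Sigma\big(|h|+|\nabla h|^{1/2}+|\nabla^2h|^{1/3}\big).
\]
This quantity scales like a curvature. Since $A=2\pi$ and $\W\ge\pi$, we have $Q[f]\ge1$.

We call $f$ \emph{regular at scale $\rho$} if the following holds after centering at any point of its boundary curve. Every intrinsic ball of radius $1/\Lambda$ of the surface $\rho^{-1}F^{-1}\circ f$ lies in a piece which is the graph of a function $u$ with $\|u\|_{C^{4,\gamma'}}\le\Lambda$. The domain of $u$ is a disc or, at the boundary, a half-disc perpendicular to $P$ with diameter in $P$. The constant $\Lambda=\Lambda(\Omega,\gamma')$ is fixed by the next lemma.

\begin{lemma}[Gain of regularity]\label{regularity}
Let $\rho\le1$, and let $f(t)$ be a flow line of $\lambda$-discs with $Q[f(t)]\le1/\rho$ on $[t_0-\rho^4,t_0]\subset(0,T)$. Then $f(t_0)$ is regular at scale $\rho$, and at time $t_0$
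\begin{equation}\label{Vsmall}
\rho^3\max|V|\le C,\qquad\rho^4\|V\|^2\le C\big(\W(f(t_0-\rho^4))-\W(f(t_0))\big).
\end{equation}
\end{lemma}
\begin{proof}
We pass to $\rho^{-1}f(t_0+\rho^4t)$, $t\in[-1,0]$, parameterized with normal velocity. These surfaces are attached to $S_{\lambda\rho}$ and satisfy $|h|,|\nabla h|,|\nabla^2h|\le1$. Their area may be large, but it will not enter the estimates. Let $D:=\int_{-1}^0\|V\|^2dt\le4\pi$ be the loss of energy. Rescaling \eqref{alpha} gives $|\alpha|\le C(1+\|V\|)$, so $\int_{-1}^0\alpha^2dt\le C$.

\medskip\noindent\textbf{Elliptic estimates.}
Both $w=V$ and $w=H$ satisfy $\partial_\eta w+qw=0$. Integration by parts and Bochner's formula give
\begin{align*}
\|\nabla w\|^2&=-\int_\Sigma w\Delta w\,d\mu+\int_{\partial\Sigma}qw^2ds,\\
\|\nabla^2w\|^2&=\|\Delta w\|^2-\int_\Sigma K|\nabla w|^2d\mu+\int_{\partial\Sigma}\big(2\partial_\tau w\,\partial_\tau(qw)-\kappa_g|\nabla w|^2\big)ds .
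\end{align*}
The functions $K$, $q$, $\partial_\tau q$ and the geodesic curvature $\kappa_g$ are bounded. Using \eqref{trace} and absorbing terms, we obtain
\begin{equation}\label{ell}
\|w\|_1^2\le C\|w\|\big(\|w\|+\|\Delta w\|\big),\qquad\|w\|_2\le C\big(\|w\|+\|\Delta w\|\big).
\end{equation}

\medskip\noindent\textbf{The velocity and the multiplier.}
We have $\dot g=-2Vh$, $\dot\nu=-\nabla V$, $\dot h_{ij}=\nabla^2_{ij}V-Vh_{ik}h^k_j$ and $\dot H=\Delta V+|h|^2V$. Therefore
\[
\dot V=-\tfrac12\Delta\dot H+\dot\alpha H+\mathcal R,\qquad|\mathcal R|\le C(1+|\alpha|)\big(|V|+|\nabla V|+|\nabla^2V|\big).
\]
Differentiating the third-order boundary condition in time gives $|\partial_\eta\dot H+q\dot H|\le C(|V|+|\nabla V|)$. By Green's formula and \eqref{trace}, for $w\in\{V,H\}$,
\begin{equation}\label{green}
\Big|\int_\Sigma(w\Delta\dot H-\dot H\Delta w)\,d\mu\Big|=\Big|\int_{\partial\Sigma}w(\partial_\eta\dot H+q\dot H)\,ds\Big|\le C\big(\|w\|_1\|V\|_1+\|w\|\,\|V\|_2\big).
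\end{equation}
Take $w=V$. Since $\int VH\,d\mu=0$, the term $\dot\alpha H$ does not contribute to $\int V\dot Vd\mu$. Using \eqref{ell} and $|V|\le C(1+|\alpha|)$, we find
\[
\frac d{dt}\|V\|^2=\int_\Sigma(2V\dot V-HV^3)\,d\mu\le-\frac12\|\Delta V\|^2+C(1+\alpha^2)\|V\|^2 .
\]
At some time in $[-1,-\frac12]$ we have $\|V\|^2\le2D$. Gronwall's lemma and \eqref{ell} now give
\begin{equation}\label{gronwall}
\sup_{[-1/2,0]}\|V\|^2+\int_{-1/2}^0\|V\|_2^2\,dt\le CD .
\end{equation}
Thus $\alpha$ and $\max|V|$ are bounded on $[-\frac12,0]$, and \eqref{Vsmall} follows.

On the same interval, $\Delta H=-2V+(2\alpha-|h^0|^2)H$ and \eqref{ell} give $\|H\|_2\le C$. Differentiating $\int VH\,d\mu=0$ yields
\[
\dot\alpha\,\|H\|^2=\int_\Sigma\big(\tfrac12H\Delta\dot H-\mathcal RH-V\dot H+V^2H^2\big)d\mu .
\]
By \eqref{green} with $w=H$, and because $\|H\|^2\ge4\pi$, we get $|\dot\alpha|\le C\|V\|_2$. By \eqref{gronwall}, $\alpha$ is therefore bounded in $C^{1/2}([-\frac12,0])$.

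\medskip\noindent\textbf{Local graphs.}
We use the rescaled chart $\rho^{-1}F(\rho\,\cdot)$, whose differential is close to $I$ and whose higher derivatives are bounded. In this chart the surface and its mirror image in $P$ form a closed immersed $C^2$-surface of bounded curvature. Near each point it is a graph of small slope over a disc of uniform radius in the tangent plane \cite{La}. At a boundary point this graph is symmetric, so the original surface is a graph over a half-disc $\{y_2\ge0\}$ perpendicular to $P$. Away from these boundary patches we use smaller interior discs.

Points move with bounded speed and the curvature is bounded. Hence the tangent planes move by $O(|t|^{1/2})$, and the graph representations persist on a uniform interval $[-\delta,0]$. The graph functions satisfy $|\dot u|+\sum_{j\le4}|D^ju|\le C$. By interpolation they are bounded in the parabolic H\"older space $\mathcal C^{3+\gamma'}$.

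They solve system \eqref{graph} of Appendix \ref{schauder}. Its coefficients and right hand side are now bounded in $\mathcal C^{\gamma'}$, and its boundary datum is bounded in $\mathcal C^{1+\gamma'}$. Estimate \eqref{local} bounds $u$ in $\mathcal C^{4+\gamma'}$ on smaller cylinders. This is the claimed regularity.
\end{proof}

For $e\in\{e_1,e_3\}$ consider the half-catenoid
\[
\mathcal K_e:=\{\cosh(z)\,\omega+ze\ |\ z\in\R,\ \omega\perp e,\ |\omega|=1\}\cap\{x_3\ge0\}.
\]
Let $f_k$ be $\lambda_k$-discs with $\lambda_k\to0$. We say that they \emph{form a neck at scale} $\rho_k\to0$ if, after suitable centering, there are embeddings $\Psi_k$ of an exhaustion of $\mathcal K_e$ into $\Sigma$ such that
\[
\rho_k^{-1}f_k\circ\Psi_k\to\mathrm{id}\quad\text{in }C^2_{\rm loc}(\mathcal K_e).
\]
Here $\Psi_k$ maps boundary points to boundary points and interior points to interior points.

\begin{lemma}[Blow-up alternative]\label{blowup}
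Let $\lambda_k\to0$. Let $f_k$ be $\lambda_k$-discs that are regular at scale $\rho_k:=1/Q[f_k]$ and satisfy $\rho_k^2\|V_k\|\to0$. Along a subsequence one of the following holds.
\begin{enumerate}
\item $\inf\rho_k>0$, and for each $\theta\in(0,1)$ we have $\lambda_kf_k\in\mathcal S(\lambda_k,\theta)$ for large $k$.
\item The $f_k$ form a neck at scale $c\rho_k$ for some $c>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a base point at which $Q[f_k]$ is attained, and center at the intrinsically nearest boundary point. If the distance between the two is not $O(\rho_k)$, translate the base point to the origin. The graph functions of the rescaled surfaces subconverge in $C^4$. Patching them as in \cite{La,Bre} gives a complete connected pointed limit $\hat f$, which is not flat. If $\hat f$ has a boundary, this boundary lies in $P$ and has conormal $e_3$.

By \eqref{alpha} the rescaled multipliers $\rho_k^2\alpha_k$ tend to zero. Hence $\hat f$ satisfies $W=0$, and $\partial_\eta H=0$ on its boundary. For the boundary graphs this means $\partial_2u=\partial_2^3u=0$, so their even extensions are $C^{4,\gamma'}$-solutions of $W=0$ and thus smooth (compare \cite{KL}). Let $M$ be the doubled surface, or $\hat f$ itself if there is no boundary. Then $M$ is a complete Willmore surface with $\int|h|^2<\infty$. It is orientable of genus zero, since its compact subsets embed into a sphere. By Lemma \ref{apriori} we have $\E(M)\le4\pi$, and $\E(M)\le2\pi$ if there was no boundary.

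Suppose that $M$ is compact. Then $\hat f$ is the limit of the whole discs, so $\inf\rho_k>0$, and $M$ is a Willmore sphere with $\W\le8\pi$. Willmore spheres with $\W<16\pi$ are round \cite{Bry}. After centering at their barycenters, the $f_k$ therefore converge to the unit half-sphere. Their radial graph functions tend to zero and are bounded in $C^{4,\gamma'}$, so they tend to zero in $C^{4,\gamma}$. This is case 1.

Suppose that $M$ is not compact. Then its area is infinite, so $\rho_k\to0$. By \cite{Wh,MS}, $M$ is properly immersed and has finitely many ends with multiplicities $m_i\ge1$, and
\[
\int_MK\,d\mu=2\pi\Big(2-\sum_i(1+m_i)\Big)\in4\pi\Z .
\]
If this integral vanishes, there is a single end, and it has multiplicity one. Inversion at a point outside $M$ then gives a sphere with $\int|h|^2<\infty$ that is Willmore except at one point of density one. A single such singularity is removable \cite[Section 4]{KS}, see also \cite[Theorem 1.2]{LN}. This sphere has energy $4\pi+\E(M)\le8\pi$ and is therefore round. So $M$ is a plane, a contradiction.

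Hence $\int K\le-4\pi$. Since $\E(M)=\W(M)-\int K$, it follows that $\hat f$ has a boundary and that $M$ is minimal with $\int K=-4\pi$. By \cite{Os}, $M$ is a catenoid or Enneper's surface. Apply \eqref{mono} to $f_k$ with $U=\Sigma$, $y=0$ and $r=R\rho_k$, and let $U'$ correspond to a compact subset of $\hat f^{-1}(B_R)$. The boundary term is $O(\lambda_k)$ by \eqref{taylor}. In the limit, $\hat f$ has area at most $\pi R^2$ in $B_R$, so $M$ has area at most $2\pi R^2$ there. This excludes Enneper's surface, whose area grows like $3\pi R^2$.

Thus $M$ is a catenoid that is symmetric with respect to $P$, and $\hat f$ is its upper half. A plane of symmetry contains either the axis or the waist. We move the center of the catenoid to the origin, rotate about $e_3$ and normalize the radius of the waist. This gives case 2. The maps $\Psi_k$ are obtained by writing the doubled surfaces, in Fermi coordinates, as normal graphs over compact parts of $M$.
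\end{proof}

\section{Discs with a catenoidal neck}
Throughout this section the $\lambda_k$-discs $f_k$ form a neck at scale $\rho_k$. We may assume that the forms $b_k$ at the centers converge to a form $b$. Put $\kappa:=\tr b\le\Hm$.

We have $\E(\mathcal K_e)=2\pi$ and $\E(f_k)\le2\pi+o(1)$. So $\int|h^0|^2$ is as small as we like outside the $\Psi_k$-image of a large compact set, while on this image both the area and $|f_k|$ tend to zero. By the Cauchy--Schwarz inequality,
\begin{equation}\label{umbilic}
\int_\Sigma|h^0|\,(1+|f_k||h|)\,d\mu\to0 .
\end{equation}

If $e=e_1$, the arc $I_k:=\Psi_k(\{z=0\})$ cuts $\Sigma$ into two discs $\Sigma_k^\pm$, which contain the images of $\{\pm z>0\}$. Put $\Gamma_k^\pm:=\Sigma_k^\pm\cap\partial\Sigma$ and define $r_k^\pm>0$ by $A(\Sigma_k^\pm)=2\pi(r_k^\pm)^2$. Then
\[
(r_k^+)^2+(r_k^-)^2=1\qquad\text{and}\qquad\rho_k/r_k^\pm\to0 .
\]
After a rotation about $e_3$ we may assume $r_k:=r_k^+\le r_k^-$. From \eqref{div} with $Z=N\circ f_k$, and from \eqref{diam}, we get
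\begin{equation}\label{piece}
L(\Gamma_k^\pm)+\max_{\Sigma_k^\pm}|f_k|\le Cr_k^\pm .
\end{equation}
If $e=e_3$, then $\Psi_k(\{z=0\})$ is all of $\partial\Sigma$. In this case we put $\Sigma_k^+:=\Sigma$ and $r_k:=1$.

\begin{lemma}[Shape of the pieces]\label{pieces}
Let $e=e_1$. Along a subsequence, the restrictions of $f_k/r_k^\pm$ to $\Sigma_k^\pm$ converge as varifolds to upper unit half-spheres with centers $c^\pm\in P$, where $|c^\pm|=1$. Their restrictions to $\Gamma_k^\pm$, parameterized on $[0,1]$ with constant speed, converge in $W^{1,2}$ to the boundary circles, covered once.
\end{lemma}
\begin{proof}
Fix a sign. By \eqref{piece} and Allard's compactness theorem \cite{All}, there is an integral limit varifold $\mathbf v$ with compact support and mass $2\pi$. The length measures of the rescaled curves $\Gamma_k^\pm$ converge to a measure $\ell$ on $P$, and the rescaled length of $I_k$ tends to zero. Passing to the limit in \eqref{div} gives
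\begin{equation}\label{limitvar}
\delta\mathbf v=-\vec H\mu_{\mathbf v}-e_3\,\ell,\qquad\frac14\int|\vec H|^2d\mu_{\mathbf v}\le\liminf\W(\Sigma_k^\pm).
\end{equation}
Let $\bar{\mathbf v}$ be the sum of $\mathbf v$ and its mirror image. The terms containing $\ell$ cancel. So $\bar{\mathbf v}$ has mean curvature in $L^2$, and $\W(\bar{\mathbf v})\le2\liminf\W(\Sigma_k^\pm)$.

A nonzero integral $2$-varifold with compact support and mean curvature in $L^2$ has $\W\ge4\pi$, with equality only for a round sphere of multiplicity one \cite[Proposition 2.1]{LS}. This applies to both signs, and $\W(\Sigma_k^+)+\W(\Sigma_k^-)\le4\pi$. Hence equality holds, and $\bar{\mathbf v}$ is a unit sphere centered on $P$.

The density of $\mathbf v$ on this sphere takes the values $0$ and $1$. By \eqref{limitvar} it has a weak gradient in $L^2$ away from $P$, so it is constant on each open half-sphere. Thus $\mathbf v$ is one of the two half-spheres. Since $\ell\ge0$, comparing singular parts in \eqref{limitvar} shows that it is the upper one and that $\ell$ is the length measure of its boundary circle.

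The lengths of the curves therefore tend to $2\pi$. Their parameterizations subconverge uniformly and weakly in $W^{1,2}$ to a curve of speed at most $2\pi$ whose image is the circle. This curve must have speed $2\pi$ and cover the circle once, so the convergence in $W^{1,2}$ is strong. The endpoints tend to $0$, whence $|c^\pm|=1$.
\end{proof}

\begin{lemma}[Energy of a neck]\label{energy}
Along a subsequence,
\[
\W(f_k)\ge4\pi-\big(\sqrt2\,\pi\Hm+o(1)\big)\lambda_k-C\rho_k/r_k .
\]
\end{lemma}
\begin{proof}
Let $e=e_1$. Choose $y_k\in f_k(\Gamma_k^\pm)$ with $y_k/r_k^\pm\to2c^\pm$, the point opposite to the neck. Apply \eqref{mono} with $U=\Sigma_k^\pm$ and $y=y_k$, and let $r\to0$. The density at $y_k$ is at least $\frac12$. On $I_k$ we have $|f_k-y_k|\ge r_k^\pm$, and on $\Gamma_k^\pm$ we use \eqref{taylor}. This gives
\[
\W(\Sigma_k^\pm)\ge2\pi-\lambda_k\int_{\Gamma_k^\pm}\frac{b_k(f_k-y_k,f_k-y_k)}{|f_k-y_k|^2}\,ds-C\lambda_k^2-C\frac{\rho_k}{r_k^\pm}.
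\]
The integrand is bounded, and the directions of the chords from a fixed point of a circle are equidistributed. By Lemma \ref{pieces} the integral therefore equals $(\pi\kappa+o(1))r_k^\pm$. Add the two inequalities and use $\kappa\le\Hm$, $\Hm>0$ and $r_k^++r_k^-\le\sqrt2$.

Let $e=e_3$. Taking $Z=f_k$ in \eqref{div} gives $4\pi\le C\max|f_k|$. So there is $y_k\in f_k(\Sigma)$ with $|y_k|\ge1/C$. The boundary curve lies in $B_{2\rho_k}$ and has length $O(\rho_k)$. Letting $r\to0$ in \eqref{mono} with $y=y_k$ gives $\W(f_k)\ge4\pi-C\rho_k$.
\end{proof}

\begin{lemma}[Balancing]\label{balancing}
Assume one of the following:
\begin{enumerate}
\item[(a)] $\rho_k+\rho_k^2\|V_k\|=O(\lambda_k^4)$,
\item[(b)] $V_k=0$ for all $k$.
\end{enumerate}
Then $\rho_k/r_k=o(\lambda_k)$ along a subsequence.
\end{lemma}
\begin{proof}
Put $U_k:=\Psi_k(\{0\le z\le3\})$ and $O_k:=\Sigma_k^+\setminus U_k$. Define $\zeta_k:=\chi(\langle F^{-1}\circ f_k,e\rangle/\rho_k)$ on $U_k$, $\zeta_k:=1$ on $O_k$, and $\zeta_k:=0$ elsewhere. If $e=e_1$, then $X_e$ is tangent to $P$, and $\partial_\eta\zeta_k=0$ because $\partial_\eta(F^{-1}\circ f_k)=e_3$. If $e=e_3$, then $\zeta_k$ vanishes near $\partial\Sigma$. By Subsection \ref{conformal}, we may use the field $\zeta_kY$ with $Y=F_*X_e$ in \eqref{EL}.

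\medskip\noindent\textbf{The contribution of the neck.}
On $\{0\le z\le3\}$ the fields $\rho_k^{-2}(\zeta_kY\circ f_k)\circ\Psi_k$ converge in $C^2$ to $\chi(z)X_e$. As $\E$ is scale invariant, $\delta\E(U_k)=(J+o(1))\rho_k$. Here $J$ is the variation of $\E(\mathcal K_e\cap\{0\le z\le3\})$ under $\chi(z)X_e$.

Since the catenoid is minimal, $J$ is also the variation of $-\int K\,d\mu$. Orient the catenoid so that
\[
\langle\nu,e\rangle=\tanh z,\qquad\langle x,\nu\rangle=z\tanh z-1 .
\]
The varied surfaces are surfaces of revolution. For them $-\int K\,d\mu$ equals $\vartheta$ times the increment of $\langle\nu,e\rangle$ from $z=0$ to $z=3$, where $\vartheta=\pi$ if $e=e_1$ and $\vartheta=2\pi$ if $e=e_3$. Near $z=0$ nothing moves. Near $z=3$, with $e^\top$ the tangential part of $e$,
\[
\delta\langle\nu,e\rangle=-\langle DX_e\,e^\top,\nu\rangle=2\langle x,e\rangle\langle\nu,e\rangle-2\langle x,\nu\rangle=2 .
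\]
Hence $J=2\vartheta>0$. Furthermore $\delta\B(U_k)=O(\lambda_k\rho_k^2)$ and $\delta A(U_k)=O(\rho_k^3)$. Under either assumption, \eqref{alpha} gives $\rho_k^2\alpha_k\to0$. So \eqref{EL} becomes
\begin{equation}\label{flux}
(J+o(1))\rho_k=\delta_Y\B(O_k)-\alpha_k\,\delta_YA(O_k)-\delta_Y\E(O_k)-\int_{\Sigma_k^+}V_k\zeta_k\langle Y,\nu\rangle\,d\mu .
\end{equation}
By Lemma \ref{variations} and \eqref{piece},
\begin{equation}\label{crude}
\rho_k\le C\big(\lambda_kr_k^2+\|V_k\|r_k^3\big).
\end{equation}

\medskip\noindent\textbf{Case (a).}
Multiply \eqref{crude} by $\rho_k^2/r_k^3$ and use $\rho_k\le r_k$. This gives $(\rho_k/r_k)^3=O(\lambda_k^4)$, which suffices.

\medskip\noindent\textbf{Case (b) with $e=e_3$.}
Use $X_{\rm dil}$ and $\zeta=1$ in \eqref{EL}. By Lemma \ref{variations} and \eqref{umbilic} we have $\delta\E=o(\lambda_k)$, $\delta\B=O(\lambda_k\rho_k)$ and $\delta A\to4\pi$. Hence $\alpha_k=o(\lambda_k)$. The set $O_k$ does not meet $\partial\Sigma$, so the right hand side of \eqref{flux} is $o(\lambda_k)$.

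\medskip\noindent\textbf{Case (b) with $e=e_1$.}
If $r_k\to0$ along a subsequence, the claim follows from \eqref{crude}. So assume $r_k^\pm\to r^\pm>0$. By \eqref{alpha} we may also assume $\alpha_k/\lambda_k\to a\in\R$. The two pieces converge to half-spheres with radii $r^\pm$ and centers $p^\pm:=r^\pm c^\pm$.

Let $X$ be $X_{\rm dil}$ or $X_v$ with $v\in P$. By Lemma \ref{pieces} we can pass to the limit in \eqref{varA} and \eqref{varB}. The function $\sigma_X$ is affine and independent of $x_3$, so $\delta A(\Sigma_k^\pm)\to4\pi(r^\pm)^2\sigma_X(p^\pm)$. The limit of $\lambda_k^{-1}\delta\B(\Sigma_k^\pm)$ is the variation under $X$ of $\int b(\tau,\tau)ds$, taken over the boundary circle. On circles in $P$ this integral is $\kappa/2$ times the length, and the flow of $X$ maps circles to circles. So the limit is $\pi\kappa r^\pm\sigma_X(p^\pm)$. Together,
\begin{equation}\label{forces}
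\lambda_k^{-1}\big(\delta\B-\alpha_k\delta A\big)(\Sigma_k^\pm)\to m^\pm\sigma_X(p^\pm),\qquad m^\pm:=\pi\kappa r^\pm-4\pi a(r^\pm)^2 .
\end{equation}
Now use these fields with $\zeta=1$ in \eqref{EL}. Since $\delta\E=o(\lambda_k)$ by \eqref{varE} and \eqref{umbilic}, we obtain
\[
m^++m^-=0\qquad\text{and}\qquad m^+p^++m^-p^-=0 .
\]
Suppose $m^+\ne0$. Then $p^+=p^-$. As $|p^\pm|=r^\pm$, this gives $r^+=r^-$ and so $m^+=m^-$, contradicting the first equation. Thus $m^+=0$.

Replacing $\Sigma_k^+$ by $O_k$ does not change the limit in \eqref{forces}. Hence the right hand side of \eqref{flux} is $o(\lambda_k)$, and the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{theorem1}}
Fix $\epsilon$ and $\theta$. We call a $\lambda$-disc \emph{subcritical} if its energy satisfies \eqref{threshold}. This property is preserved by the flow. By Lemmas \ref{energy} and \ref{balancing}, a sequence of subcritical discs cannot form a neck under assumption (a) or (b).

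\paragraph{Critical points}
We claim that for small $\lambda$, every subcritical $f$ with $V=0$ satisfies $\lambda f\in\mathcal S(\lambda,\theta)$. Otherwise there are counterexamples $f_k$ with $\lambda_k\to0$. Lemma \ref{regularity}, applied to constant flow lines, shows that $f_k$ is regular at scale $1/Q[f_k]$. The first case of Lemma \ref{blowup} contradicts the choice of $f_k$. The second gives a neck satisfying (b), which is impossible.

\paragraph{The curvature bound}
Next we claim that for small $\lambda$, the quantity $Q$ is bounded along each subcritical flow line. Otherwise there are $\lambda_k\to0$ and maximal subcritical flow lines on $[0,T_k)$ along which $Q$ is unbounded.

Fix $k$, and choose $t_j\uparrow T_k$ with $Q(t_j)=\max_{[0,t_j]}Q\to\infty$. The energy is monotone and bounded below, so its loss on $[t_j-Q(t_j)^{-4},t_j]$ tends to zero as $j\to\infty$. Let $f_k$ be the surface at time $t_j$, where $j=j(k)$ is large. By Lemma \ref{regularity}, $f_k$ is regular at scale $\rho_k=1/Q[f_k]$, and
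\[
\rho_k+\rho_k^2\|V_k\|\le\lambda_k^4 .
\]
Lemma \ref{blowup} gives a neck satisfying (a), which is impossible.

\paragraph{Conclusion}
Choose $\lambda_0$ such that both claims hold for $\lambda\le\lambda_0$. Let $f(t)$, $0\le t<T$, be a maximal subcritical flow line. Choose $\rho\le1$ with $Q\le1/\rho$ on $[0,T)$ and $\rho^4<T$. By Lemma \ref{regularity}, for all $t>\rho^4$ the surface $f(t)$ is regular at scale $\rho$ and has normal speed at most $C\rho^{-3}$. If $T$ were finite, $f(t)$ would converge in $C^{4,\gamma}$ to a $\lambda$-disc as $t\uparrow T$, and Lemma \ref{shorttime} would extend the flow. This proves part 1.

By \eqref{Vsmall}, $\|V(t)\|\to0$ as $t\to\infty$. The surfaces $f(t)$ lie in a bounded set and are covered by a bounded number of graphs with uniform $C^{4,\gamma'}$-bounds. So every sequence $f(t_n)$ with $t_n\to\infty$ subconverges in $C^{4,\gamma}$ to a subcritical $\lambda$-disc with $V=0$. This proves part 2.

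By the first claim, each such limit lies in $\lambda^{-1}\mathcal S(\lambda,\theta)$. Along the subsequence the barycenters converge. Because of the $C^{4,\gamma'}$-bounds, the radial graph functions converge in $C^{4,\gamma}$. Hence $\lambda f(t_n)\in\mathcal S(\lambda,\theta)$ for large $n$ in the subsequence. As the sequence $t_n$ was arbitrary, part 3 follows.\qed

\section{Proof of Theorem \ref{theorem2}}
\paragraph{The model surface}
Let $R:=1/\sqrt2$ and $r:=(x_2^2+x_3^2)^{1/2}$. For small $s>0$ and $s^3\le r\le3s$ put
\[
w(r):=\big(1-\chi(r/s)\big)\,s^3\operatorname{arcosh}(r/s^3)-\chi(r/s)\big(R-\sqrt{R^2-r^2}\big).
\]
For $r\le s$ the two sheets $x_1=\pm w(r)$ form a piece of a catenoid. For $r\ge2s$ they lie on the spheres of radius $R$ with centers $\mp Re_1$. Continuing each sheet by the rest of its sphere gives an immersed sphere of revolution. Let $g_s\in\mathcal M(P)$ be its half in $\{x_3\ge0\}$.

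The region $s\le r\le2s$ of the two sheets has bounded curvature and area $O(s^2)$. Hence, as $s\to0$, the norm $\|h\|$ stays bounded and
\begin{equation}\label{model}
A\to2\pi,\qquad\E\to2\pi,\qquad\int_\Sigma|h^0|(1+|g_s||h|)\,d\mu\to0,\qquad\int_{\partial\Sigma}b(\tau,\tau)\to2\pi R\tr b
\end{equation}
for every symmetric form $b$ on $P$.

Follow the profile curve from one pole to the other. Up to small errors, its tangent turns by $\pi$ on the first sphere, by $\pi$ on the catenoid and by $\pi$ on the second sphere, always in the same sense. The total turning is a multiple of $\pi$, so it equals $3\pi$. The boundary curve of $g_s$ consists of the profile and its mirror image traversed backwards. It therefore has rotation index $\pm3$.

\paragraph{The initial value}
Center at a point where $H^S=\Hm$. Given $\lambda$, choose $s$ so small that all errors in \eqref{model} are at most $\lambda^2$. By \eqref{chart} and the intermediate value theorem, there is $c=1+O(\lambda)$ such that $f:=F\circ g$ with $g:=cg_s$ has area $2\pi$. We have $f\in\mathcal M(S_\lambda)$, and \eqref{chart} gives
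\[
|h^0_f|\le|h^0_g|+C\lambda(1+|g||h_g|),\qquad d\mu_f\le(1+C\lambda|g|)\,d\mu_g .
\]
With \eqref{model} it follows that $\E(f)\le2\pi+C\lambda^2$. Also $\B(f)=\sqrt2\,\pi\Hm\lambda+O(\lambda^2)$. By \eqref{GB}, $f$ satisfies the required energy bound.

It remains to arrange the third-order boundary condition. Let $d$ be the intrinsic distance from $\partial\Sigma$. Extend $\beta:=-\frac16(\partial_\eta H+qH)$ from $\partial\Sigma$ to a collar, and add $(1-\chi(d/\delta))\beta d^3\nu$ to $f$. This leaves the $2$-jet along $\partial\Sigma$ unchanged and adds $6\beta$ to $\partial_\eta H$. The perturbation is $O(\delta)$ in $C^2$. We restore the area by a normal perturbation of size $O(\delta)$, supported in an interior region where $H\neq0$. For small $\delta$ the energy changes by at most $\lambda^2$. Multiplying by $\lambda$ gives $\phi_0\in\mathcal A_\lambda$.

\paragraph{The obstruction}
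For small $\lambda$ we have $\W(\phi_0)<4\pi$. By Lemma \ref{apriori}, the boundary of $\phi(t)$ is then an immersed closed curve in $S$ of length at most $C\lambda$ for as long as the flow exists. Its projection to $T_pS$ is immersed for every $p\in S$ within distance $C\lambda$ of the curve. By continuity, the rotation index of this projection depends neither on $p$ nor on $t$, so it equals $\pm3$. For a surface in $\mathcal S(\lambda,\theta)$, the projection at the barycenter is a radial graph over a circle and has index $\pm1$.\qed

\section{Proof of Theorem \ref{theorem3}}
We use the following result of Feehan and Maridakis \cite[Theorem 2]{FM}.

\begin{theorem}\label{LSI}
Let $\mathcal X\subset\tilde{\mathcal X}\subset\mathcal X^*$ be continuous embeddings of Banach spaces such that $\langle x,x\rangle\ne0$ for $x\in\mathcal X\setminus\{0\}$. Let $\mathcal L$ be a $C^2$-function near a critical point $x_\infty\in\mathcal X$. Suppose that $\mathcal L'$ is an analytic map into $\tilde{\mathcal X}$ whose derivative at $x_\infty$ is Fredholm of index zero. Then there are $\sigma\in[\frac12,1)$ and $C>0$ such that $|\mathcal L(x)-\mathcal L(x_\infty)|^\sigma\le C\|\mathcal L'(x)\|_{\tilde{\mathcal X}}$ for $x$ near $x_\infty$.
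\end{theorem}

Let $f(t)$ be the rescaled flow line and $f_\infty=\lim f(t_n)$ a critical point from Theorem \ref{theorem1}. In this section constants may depend on the flow line. As in Appendix \ref{schauder}, we write surfaces near $f_\infty$ as $f_u=F(f_*+u\nu_*)$, with $f_\infty=f_{u_\infty}$. Put
\[
\mathcal X:=\{u\in W^{4,2}(\Sigma)\ |\ \partial_{\eta_*}u=0\}\times\R,\qquad\tilde{\mathcal X}:=L^2(\Sigma)\times W^{\frac12,2}(\partial\Sigma)\times\R .
\]
The embeddings are given by $(u,a)\mapsto(u,0,a)$ and by integration with respect to the metric of $f_*$. We consider the Lagrangian
\[
\mathcal L(u,a):=\W(f_u)+a\big(A(f_u)-2\pi\big).
\]
By \eqref{firstvar},
\[
\mathcal L'(u,a)=\big(w_1(W-aH),\ w_2(\partial_\eta H+qH),\ A(f_u)-2\pi\big),
\]
where $w_1,w_2$ are positive functions of the $1$-jet of $u$. In particular $(u_\infty,\alpha_\infty)$ is a critical point.

The first two components are polynomials in $a$, $\nabla^2u$, $\nabla^3u$ and $\nabla^4u$ with coefficients that are analytic in $(u,\nabla u)$. They are affine in $(\nabla^3u,\nabla^4u)$, and the second has order three. Since $W^{2,2}(\Sigma)$ is an algebra that acts on $L^2$ and $W^{1,2}$ by multiplication, $\mathcal L'$ is analytic with values in $\tilde{\mathcal X}$. Up to positive factors and compact operators, its derivative at $(u_\infty,\alpha_\infty)$ is
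\[
(v,a)\mapsto(\Delta^2v+v,\ \partial_\eta\Delta v,\ a),
\]
formed with the metric of $f_\infty$, for which $\eta$ is parallel to $\eta_*$. This is an isomorphism from $\mathcal X$ to $\tilde{\mathcal X}$. So Theorem \ref{LSI} applies.

At $(u(t),\alpha(t))$ the last two components of $\mathcal L'$ vanish, and the first is $-w_1V$. Let $E(t):=\W(f(t))-\W(f_\infty)$. We may assume $E>0$, since otherwise the flow is eventually stationary. As long as $u(t)$ stays in a small $C^4$-neighbourhood of $u_\infty$, we have $E^\sigma\le C\|V\|$. By \eqref{dissipation} this implies
\[
\|\dot u\|_{L^2}\le C\|V\|\le-C\frac d{dt}E^{1-\sigma}.
\]
Hence $\|u(t)-u(t_n)\|_{L^2}\le CE(t_n)^{1-\sigma}$ from time $t_n$ until $u(t)$ leaves the neighbourhood. During this time $u(t)$ is bounded in $C^{4,\gamma'}$ by Lemma \ref{regularity}. By interpolation, $u(t)$ never leaves the neighbourhood if $n$ is large, and $u(t)\to u_\infty$ in $C^{4,\gamma}$.\qed

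\appendix
\section{Parabolic Schauder theory}\label{schauder}
We write $\mathcal C^s$ for the parabolic H\"older space with regularity $s$ in space and $s/4$ in time.

\paragraph{The graph equation}
Let $f_*\in\mathcal M(P)$ be smooth, with normal $\nu_*$ and conormal $\eta_*$. Near $\partial\Sigma$ we use its boundary normal coordinates $(y_1,y_2)$, with $y_2\ge0$. Along the boundary, $\nu_*$ is tangent to $P$ and $\partial_2\nu_*$ is parallel to $e_3$. So for small $u$, the surface $f_u:=F(f_*+u\nu_*)$ lies in $\mathcal M(S_\lambda)$ exactly when $\partial_2u=0$ on $\partial\Sigma$. In that case $g^{12}=0$ and $\partial_1^2\partial_2u=0$ there. The flow takes the form
\begin{equation}\label{graph}
\left\{\begin{aligned}
&\dot u+\tfrac12g^{ij}g^{kl}\partial_{ijkl}u=G_0(y,u,Du,D^2u,D^3u)+\alpha(t)\,G_1(y,u,Du,D^2u),\\
&\partial_2u=0,\qquad\partial_2^3u=G_2(y,u,Du,D^2u)\qquad\text{on }\{y_2=0\},
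\end{aligned}\right.
\end{equation}
where $g^{ij}$ depends on $(y,u,Du)$. The nonlinearities involve at most four derivatives of $F$, so they are of class $C^{12}$. The same system describes local graphs over flat discs and half-discs. For the rescaled charts in Lemma \ref{regularity}, the nonlinearities and their derivatives are bounded independently of $\lambda$ and $\rho$.

After freezing the coefficients and rescaling the axes, the linear problem is $\partial_t+\frac12\Delta^2$ on a half-plane with the boundary operators $\partial_2$ and $\partial_2^3$. Even reflection shows that it satisfies the complementing condition. The linear theory in \cite{So,EZ} therefore applies. The initial boundary value problem is uniquely solvable in $\mathcal C^{4+\gamma}$, with the usual estimate, if the initial value satisfies the boundary conditions. Moreover, let $s>4$ be noninteger and let the coefficients be in $\mathcal C^{s-4}$. Then a solution with right hand side $R_0\in\mathcal C^{s-4}$ and third-order boundary datum $R_1\in\mathcal C^{s-3}$ satisfies
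\begin{equation}\label{local}
\|u\|_{\mathcal C^s}\le C\big(\|R_0\|_{\mathcal C^{s-4}}+\|R_1\|_{\mathcal C^{s-3}}+\|u\|_{C^0}\big),
\end{equation}
where the left hand side is taken on a smaller backward cylinder or half-cylinder.

\begin{lemma}[Short-time existence]\label{shorttime}
Every $\lambda$-disc $f_0$ is the initial value of a solution of class $\mathcal C^{4+\gamma}$ on some interval $[0,T)$. It is unique up to reparameterizations and of class $\mathcal C^{12+\gamma}$ for $t>0$.
\end{lemma}
\begin{proof}
Smoothing the double of $F^{-1}\circ f_0$ symmetrically gives $f_*$ such that $f_0=f_{u_0}$, where $u_0\in C^{4,\gamma}$ is small in $C^1$. Under the third-order boundary condition, integration by parts gives
\[
\alpha=\frac1{2\|H\|^2}\Big(\int_\Sigma\big(|h^0|^2H^2-|\nabla H|^2\big)d\mu+\int_{\partial\Sigma}qH^2ds\Big).
\]
We use this expression, which has order three, in \eqref{graph}. The right hand side and the boundary datum are then locally Lipschitz maps from $\mathcal C^{3+\gamma}$ to $\mathcal C^\gamma$ and $\mathcal C^{1+\gamma}$ respectively.

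For functions vanishing at $t=0$, the $\mathcal C^{3+\gamma}$-norm on $[0,T]$ is bounded by a constant times a positive power of $T$ times the $\mathcal C^{4+\gamma}$-norm. Freeze the leading coefficients at $u_0$ and solve the linear problem. For small $T$ this defines a contraction on a large ball of functions in $\mathcal C^{4+\gamma}$ with $u(0)=u_0$ and $\partial_{\eta_*}u=0$. This gives existence and uniqueness. If $u\in\mathcal C^s$, the right hand side lies in $\mathcal C^{s-3}$ and the boundary datum in $\mathcal C^{s-2}$. So \eqref{local} gains one derivative at a time for $t>0$.
\end{proof}

\end{document}
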